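\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\MM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The threshold for norm inflation for NLS]
{Norm inflation for nonlinear Schr\"odinger equations,\\ with the sharp threshold on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
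The Schr\"odinger equation on $\R^d$ with nonlinearity $\pm|u|^{p-1}u$, where $p>1$ is any real number and $(d,p)\ne(1,3)$, is shown to exhibit norm inflation in $H^s$ for every nonzero $s$ below
$s_*=\max(\frac d2-\frac2{p-1},-\frac1p,-\frac{p-1}{2p})$.
For the defocusing equation on the line this exponent is sharp for every non-cubic power: we prove a priori $H^s$ bounds for $s_*<s<0$ throughout the mass-subcritical range $1<p<5$. Each of the three exponents is the true threshold on an interval of powers, and the threshold is discontinuous at the integrable power $p=3$. The bounds are obtained from interaction Morawetz estimates, with local approximation by plane waves taking the place of multilinear analysis.
\end{abstract}

\maketitle

\section{Introduction}

We study the growth of Sobolev norms over short times for the Cauchy problem
\begin{equation}\label{NLS}\tag{NLS}
\left\{\begin{aligned}
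iu_t+\Delta u&=\omega F(u),\qquad F(u):=|u|^{p-1}u,\\
u(0)&=u_0
\end{aligned}\right.
\end{equation}
on $\R^d$. Here $p>1$ is real, and $\omega=+1$ (\emph{defocusing}) or $\omega=-1$ (\emph{focusing}). Following Christ, Colliander and Tao \cite{CCT}, we say that \emph{norm inflation} occurs in $H^s$ if for each $\eps>0$ some solution with Schwartz initial datum satisfies
\[
\|u(0)\|_{H^s}<\eps\quad\text{and}\quad \|u(t)\|_{H^s}>\eps^{-1}\ \text{ at a time } 0<t<\eps .
\]

Two exponents are singled out by symmetries. The scaling
\begin{equation}\label{scaling}
u(t,x)\mapsto \lambda^{-2/(p-1)}u(t/\lambda^2,x/\lambda)
\end{equation}
preserves $\dot H^{s_c}$, where $s_c:=\frac d2-\frac2{p-1}$, and the Galilean transformations
\begin{equation}\label{galilei}
u(t,x)\mapsto e^{iv\cdot x-i|v|^2t}u(t,x-2vt)
\end{equation}
preserve $L^2$. For $s\ge0$ and $s>s_c$ the problem is locally well-posed if $F$ is smooth enough \cite{CW}. In the mass-subcritical case $p<1+\frac4d$, that is $s_c<0$, it is globally well-posed in $L^2$ \cite{Ts}.

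Below $\max(0,s_c)$ the solution map is not uniformly continuous \cite{CCT}, but this alone does not force norms to grow. Our aim is to find the exponent at which they begin to grow. It involves two numbers which come from neither symmetry. Set
\begin{equation}\label{sstar}
s_*:=\max\Big(s_c,\ -\frac1p,\ -\frac{p-1}{2p}\Big).
\end{equation}

\subsection{Norm inflation results.}

In \cite{CCT} norm inflation was proved for $0<s<s_c$ and for $s\le-d/2$ when $p$ is an odd integer. Other powers were treated, in a restricted range of $s$, under the hypothesis that $p\ge k+1$ for an integer $k>d/2$. For odd $p$ and $d\ge2$, Carles, Dumas and Sparber \cite{CDS} obtained inflation for $s<-1/p$ by creating the zero mode through a resonance. Kishimoto \cite{Ki} reached all $s<\min(0,s_c)$ for polynomial nonlinearities; see also Oh \cite{Oh}. For smooth nonlinearities and $0<s<s_c$, inflation can be strengthened to a loss of regularity \cite{AC,Th}. The only mass-subcritical equation \eqref{NLS} with a polynomial nonlinearity is the cubic equation on the line. Our first result covers all other cases, with no smoothness hypothesis.

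\begin{theorem}\label{thm:inflation}
Let $d\ge1$, $p>1$ and $\omega=\pm1$, with $(d,p)\ne(1,3)$. Then norm inflation occurs for \eqref{NLS} in $H^s(\R^d)$ whenever $s<s_*$ and $s\ne0$.
\end{theorem}

The value $s=0$ has to be left out because mass is conserved. Part of the same proof removes the smoothness hypothesis from the failure of uniform continuity in \cite[Theorem 1]{CCT}.

\begin{theorem}\label{thm:decoherence}
Let $d\ge1$, $p>1$, $\omega=\pm1$ and $s<\max(0,s_c)$. For any $0<\eps,\delta<1$ there are Schwartz solutions $u_1,u_2$ and a time $0<t<\delta$ such that
\[
\|u_j(0)\|_{H^s}\le C\eps,\qquad \|u_1(0)-u_2(0)\|_{H^s}\le C\delta,\qquad \|u_1(t)-u_2(t)\|_{H^s}\ge c\eps .
\]
\end{theorem}

These theorems are proved in Sections \ref{sec:small}--\ref{sec:resonance}. Below $s_c$ we use the small dispersion method of \cite{CCT}. We avoid the singularity of $F$ by working with nonvanishing solutions, an idea due to Cazenave and Naumkin \cite{CN}, and we control them in analytic norms, as Thomann \cite{Th} does in a related setting.

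Above $s_c$ we use resonant creation of the zero mode, as in \cite{CDS,CK,Ki}. Three wave packets with frequencies $N,3N,4N$ generate frequency zero with a coefficient proportional to $(p+1)(p-1)(p-3)$. Packets of length $1$ give the exponent $-\frac1p$, and packets of length $N$ give $-\frac{p-1}{2p}$. For $p=2$ the latter is the exponent $-\frac14$ found by Iwabuchi and Uriya \cite{IU} for the nonlinearity $|u|^2$.

\subsection{A priori bounds on the line.}

For the cubic equation on $\R$, a priori bounds below $L^2$ were first proved by Koch and Tataru \cite{KT1} and by Christ, Colliander and Tao \cite{CCT2}. Complete integrability extends them to all $s>-\frac12$ \cite{KVZ,KT2}, and even gives well-posedness in that range \cite{HKV}. Recently Ifrim, Martinez and Tataru \cite{IMT} reached $s>-\frac12$ for a class of non-integrable defocusing equations with trilinear nonlinearities. These works all rely on the nonlinearity being cubic. Our main result treats every mass-subcritical power.

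\begin{theorem}\label{thm:bound}
Let $d=1$, $\omega=+1$, $1<p<5$ and $s_*<s<0$. There are $\eps_0,C>0$ such that every solution with $u_0\in L^2(\R)$ and $\|u_0\|_{H^s}\le\eps_0$ satisfies
\[
\sup_{|t|\le1}\|u(t)\|_{H^s}\le C\|u_0\|_{H^s}.
\]
\end{theorem}

The $L^2$ norm of the datum is not restricted. Since $s>s_c$, scaling gives a bound for data of any size in $H^s$, with a time and a constant depending only on that size. Combining Theorems \ref{thm:inflation} and \ref{thm:bound} with \cite{CW}, and with \cite{CCT,KVZ,KT2} when $p=3$, we obtain the threshold for all powers.

\begin{corollary}\label{cor}
For the defocusing equation on $\R$, put $p_1=\frac{3+\sqrt{17}}2$ and
\[
s_\sharp(p):=\begin{cases}
-\frac{p-1}{2p},&1<p<3,\\[2pt]
-\frac12,&p=3,\\[2pt]
-\frac1p,&3<p\le p_1,\\[2pt]
\frac12-\frac2{p-1},&p\ge p_1.
\end{cases}
\]
Norm inflation occurs in $H^s$ for all nonzero $s<s_\sharp(p)$, and for no $s$ with $s_\sharp(p)<s<\frac12$.
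\end{corollary}

Thus scaling predicts the threshold exactly when $p=3$ or $p\ge p_1$. As $p\to3$ the threshold tends to $-\frac13$, although its value at $p=3$ is $-\frac12$.

Theorem \ref{thm:bound} is proved in Sections \ref{sec:boot}--\ref{sec:morawetz}. The overall scheme is that of Ifrim and Tataru \cite{IT}: bilinear $L^2$ bounds are propagated by frequency-localized density-flux identities and interaction Morawetz estimates, which go back to \cite{CKSTT,PV}. Since $F$ has no multilinear expansion, the error terms must be handled differently. We read the Morawetz bound as saying that the solution is close to a single plane wave near most points of spacetime, and we expand $F$ about that wave. The hardest range is $3<p<4$. There the high frequencies act on the low ones as a rapidly moving potential, and this effect has to be followed to all orders.

\subsection{Further remarks}

We do not decide the endpoint $s=s_*$, and we do not prove that $s_*$ is sharp for mass-subcritical powers when $d\ge2$. For the focusing equation on the line our proof gives a priori bounds for $\max(s_*,s_c/3)<s<0$, which is the sharp range when $p\le(11+\sqrt{73})/8\approx2.44$; see Remark \ref{rem:focusing}.

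The letters $C$ and $c$ stand for large and small positive constants, which may change at each occurrence. We write $\la x\ra=(1+|x|^2)^{1/2}$.

\section{Small dispersion analysis for arbitrary powers}\label{sec:small}

Let $\Phi(x):=\exp(-\la x\ra^{1/2})$ and $a\in[1,2]$, and consider
\begin{equation}\label{smalldisp}
i\phi_t+\nu^2\Delta\phi=\omega F(\phi),\qquad \phi(0)=a\Phi .
\end{equation}
When $\nu=0$ the solution is $\phi^{(a,0)}(t)=a\Phi\exp(-i\omega t(a\Phi)^{p-1})$. Since $\Phi$ is strictly decreasing in $|x|$, we may use $\Phi^{p-1}$ as a radial variable. The Riemann--Lebesgue lemma then shows that, as $|T|\to\infty$,
\begin{equation}\label{RL}
\widehat{\phi^{(1,0)}(T)}\to0\ \text{ locally uniformly},\qquad \la\phi^{(a,0)}(T),\phi^{(1,0)}(T)\ra\to0\ \text{ if }a\ne1 .
\end{equation}

\begin{lemma}\label{lem:small}
Let $d\ge1$, $p>1$ and $T>0$. For small $\nu$, \eqref{smalldisp} has a solution $\phi^{(a,\nu)}\in C([-T,T];\mathcal S)$, and $\phi^{(a,\nu)}\to\phi^{(a,0)}$ in this space as $\nu\to0$.
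\end{lemma}

\begin{proof}
It suffices to treat $t\ge0$. Put $W=(a\Phi)^{p-1}$ and $Z=\log(a\Phi)-i\omega tW$. Then $\phi=e^{Z+w}$ solves \eqref{smalldisp} if $w(0)=0$ and
\begin{equation}\label{weq}
iw_t+\nu^2\Delta w=\omega W(e^{(p-1)\Re w}-1)-\nu^2\big(\Delta Z+\nabla(Z+w)\cdot\nabla(Z+w)\big).
\end{equation}
The functions $W,\nabla Z,\Delta Z$ extend holomorphically to $|\Im x|<\frac12$, where they are symbols of negative order. Such symbols have integrable Fourier transforms. Shifting contours, we find $r>0$ such that these three functions are bounded, for $0\le t\le T$, in the algebra norms
\[
\|g\|_t:=\int\la\xi\ra e^{r(2T-t)|\xi|}|\hat g(\xi)|\,d\xi .
\]
For $K\ge1$ let
\[
\|w\|_X:=\sup_{0\le t\le T}e^{-Kt}\|w\|_t+\int_0^Te^{-Kt}\big(K\|w\|_t+\|\nabla w\|_t\big)\,dt .
\]
If $iw_t+\nu^2\Delta w=G$ and $w(0)=0$, then $|\hat w(t)|\le\int_0^t|\hat G|$. Hence $\|w\|_X\lesssim\int_0^Te^{-Kt}\|G\|_t\,dt$, uniformly in $\nu$ and $K$. We also have
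$\|\nabla w\cdot\nabla w'\|_t\lesssim\|\nabla w\|_t\|w'\|_t+\|w\|_t\|\nabla w'\|_t$.

So the iteration map for \eqref{weq} has Lipschitz constant at most $C/K+C_K\nu^2$ on the ball $\|w\|_X\le e^{-KT}$, and it sends $0$ to a function of norm $O(\nu^2)$. Taking $K$ large and then $\nu$ small gives a solution with $\|w\|_X=O(\nu^2)$. Each spatial derivative of $w$ is then uniformly $O(\nu^2)$, which proves the lemma.
\end{proof}

For $A,\lambda>0$ we obtain Schwartz solutions of \eqref{NLS} by setting
\begin{equation}\label{family}
u^{(a)}(t,x)=A\phi^{(a,\nu)}(A^{p-1}t,x/\lambda),\qquad \nu^2=A^{1-p}\lambda^{-2}.
\end{equation}
By Gronwall's inequality they are unique among bounded solutions in $C_tL^2_x$.

\section{Energy transfer and decoherence: Below the symmetry exponents}\label{sec:scaling}

\begin{proposition}\label{prop:scaling}
If $p>1+\frac2d$, $s<s_c$ and $s\ne0$, then norm inflation occurs in $H^s$.
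\end{proposition}

\begin{proof}
We use the formula
\begin{equation}\label{Hs}
\|g(\cdot/\lambda)\|_{H^s}^2=c\lambda^{d-2s}\int(\lambda^2+|\xi|^2)^s|\hat g(\xi)|^2\,d\xi .
\end{equation}
It shows that $n(\lambda):=\|\Phi(\cdot/\lambda)\|_{H^s}\lesssim\lambda^{\min(d,d/2-s)}|\log\lambda|^{1/2}$ for small $\lambda$. Fix $B>0$ and take $A=B/n(\lambda)$ in \eqref{family}, so that $\|u^{(1)}(0)\|_{H^s}=B$. The hypotheses imply $\min(d,\frac d2-s)>\frac2{p-1}$. Hence $A\to\infty$ and $\nu\to0$ as $\lambda\to0$.

If $s>0$, take $B=\eps/2$. By \eqref{Hs}, $\|u^{(1)}(TA^{1-p})\|_{H^s}\gtrsim B\|\phi^{(1,\nu)}(T)\|_{\dot H^s}$. Since $\|\phi^{(1,0)}(T)\|_{L^2}$ is constant, \eqref{RL} gives $\|\phi^{(1,0)}(T)\|_{\dot H^s}\to\infty$. Choose $T$ large and then $\lambda$ small.

If $s<0$, take $B=2/\eps$ and start the solution at time $-TA^{1-p}$. Let $I=\int_{|\xi|\le1}(\lambda^2+|\xi|^2)^sd\xi\gtrsim1$. Then $n(\lambda)^2\gtrsim\lambda^{d-2s}I$, and the same integral over $|\xi|\le\Lambda$ is $O(\Lambda^dI)$ for $\Lambda\ge1$. Splitting \eqref{Hs} at $|\xi|=\Lambda$ gives
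\[
\|u^{(1)}(-TA^{1-p})\|_{H^s}\lesssim B\Big(\Lambda^{d/2}\sup_{|\xi|\le\Lambda}|\widehat{\phi^{(1,\nu)}(-T)}(\xi)|+\Lambda^s\Big).
\]
This is less than $\eps$ if we choose $\Lambda$ large, then $T$ large, and then $\lambda$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decoherence}]
For $s>0$ use Proposition \ref{prop:scaling} and $u_2=0$. Otherwise compare $u^{(1)}$ with $u^{(a)}$, where $a=1+\delta$. By \eqref{RL} and Lemma \ref{lem:small} there is a $T$ with $\|\phi^{(a,\nu)}(T)-\phi^{(1,\nu)}(T)\|_{L^2}\ge\|\Phi\|_{L^2}$ for all small $\nu$. If $s=0<s_c$, take $A\lambda^{d/2}=\eps$ and let $\lambda\to0$.

If $s<0$, fix $A$ with $TA^{1-p}<\delta$, let $\lambda\to\infty$, and apply \eqref{galilei} with $A\lambda^{d/2}|v|^s=\eps$. Then $\nu\to0$ and $|v|\to\infty$. The conclusion follows because $\|e^{iv\cdot x}Ag(x/\lambda)\|_{H^s}=\eps(\|g\|_{L^2}+o(1))$, uniformly for $g$ in bounded subsets of $\mathcal S$.
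\end{proof}

\section{Energy transfer: Resonant creation of the zero mode}\label{sec:resonance}

\begin{proposition}\label{prop:resonance}
If $1<p<1+\frac4d$, $p\ne3$ and $s<-\min(\frac1p,\frac{p-1}{2p})$, then norm inflation occurs in $H^s$.
\end{proposition}

\begin{proof}
Let $e_k=\exp(ikNx_1-ik^2N^2t)$ and $P=e_1+\delta e_3+\delta e_4$, with $\delta$ small. Then
\[
F(P)=e_1(1+y)^{(p+1)/2}(1+\bar y)^{(p-1)/2},\qquad y=\delta(e_3+e_4)/e_1 .
\]
A monomial $e_1(e_3/e_1)^j(e_4/e_1)^k$ is constant exactly when $1+2j+3k=1+8j+15k=0$, that is, when $(j,k)=(-2,1)$. So the mean value of the periodic function $F(P)$ is
\[
\mu=\tfrac1{16}(p+1)(p-1)(p-3)\delta^3+O(\delta^5).
\]
Fix $\delta$ so that $\mu\ne0$.

Fix a nonzero function $\chi\ge0$ with $\chi,\chi^p\in C_c^\infty(\R^d)$. Let $R$ be large, $\theta$ small depending on $R$, and $N$ large depending on both. For $L\in\{1,N\}$ define $E$, $T$ and $A$ by
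\[
E(x)=\chi(x_1/L,x_2,\dots,x_d),\qquad T=\theta L/N,\qquad A^pTL^{1/2}=R,
\]
and set $u_0=AEP(0)$. Its $L^2$ norm is comparable to $m:=AL^{1/2}$. Up to a factor depending on $R$ and $\theta$, $m$ equals $N^{1/p}$ if $L=1$ and $N^{(p-1)/2p}$ if $L=N$. For one of these choices, $\|u_0\|_{H^s}\lesssim mN^s\to0$ as $N\to\infty$.

Let $v=e^{it\Delta}u_0$. Up to time $T\le\theta$ each of the three envelopes moves a distance $O(\theta L)$ in the $x_1$ direction. Thus on $[0,T]$,
\[
\|v(t)\|_{L^\infty}\lesssim A,\qquad \|v(t)-AEP(t)\|_{L^2}\lesssim\theta m .
\]
Let $w=u-v$, and let $\|w\|$ be its norm in $L^\infty_tL^2_x\cap L^q_tL^{p+1}_x$ on $[0,T]$, where $q=\frac{4(p+1)}{d(p-1)}$. Since $|F(v+w)-F(v)|\lesssim|v|^{p-1}|w|+|w|^p$, the Strichartz estimates give
\[
\|w\|\lesssim R+TA^{p-1}\|w\|+\theta^{1-d(p-1)/4}\|w\|^p .
\]
Here $TA^{p-1}=R/m\to0$. A continuity argument yields $\|w\|\lesssim R$. The same estimates then show that
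\[
w(T)=-i\omega\int_0^Te^{i(T-t)\Delta}A^pE^pF(P)\,dt+o(R)\quad\text{in }L^2,
\]
where $o(R)$ refers to the limit $N\to\infty$ followed by $\theta\to0$.

The function $\psi=L^{-1/2}E^p$ is bounded in every $H^k$, so $e^{it\Delta}\psi=\psi+O(\theta)$ in $L^2$ for $|t|\le T$. The periods of $F(P)$ in $x_1$ and $t$ are $o(L)$ and $o(T)$. Averaging over them gives
\[
\la w(T),\psi\ra=-i\omega\mu R\int\chi^{2p}+o(R).
\]
Finally $\la v(T),\psi\ra\to0$, because $\|v(T)\|_{H^s}\to0$. Hence $\|u(T)\|_{H^s}\gtrsim R$.
\end{proof}

Theorem \ref{thm:inflation} now follows. If $p\ge1+\frac4d$, then $s_*=s_c$ and Proposition \ref{prop:scaling} applies. If $p<1+\frac4d$, Proposition \ref{prop:resonance} suffices unless $s_c>-\min(\frac1p,\frac{p-1}{2p})$. In that case $s_c>-\frac13>-\frac d2$, so $p>1+\frac2d$ and Proposition \ref{prop:scaling} applies again.

\section{A priori bounds: The bootstrap and plane wave approximation}\label{sec:boot}

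From now on $d=1$, $\omega=+1$ and $1<p<5$. Fix $\sigma$ with $-s<\sigma<-s_*$. Then
\begin{equation}\label{sigma}
(p-1)\sigma<\tfrac{5-p}2,\qquad p\sigma<\min(1,\tfrac{p-1}2),\qquad \sigma<\tfrac13 .
\end{equation}
By the $L^2$ theory and time reversal we may assume that $0\ne u_0\in H^1$ and consider only positive times.

\subsection{The bootstrap}

For $T\in[0,1]$ let $\eta=1_{[0,T]}(t)$. We continue the solution outside $[0,T]$ as a free wave, so that
\[
\LL u=\eta F(u)\ \text{ on }\R^2,\qquad \LL:=i\p_t+\p_x^2 .
\]
Points of $\R^2$ are written $z=(t,x)$, with dual variables $(\tau,\xi)$, and $g^z:=g(\cdot+z)$. The norms $\|\cdot\|_q$, the pairing $\la\cdot,\cdot\ra$ and the gradient $\nabla$ refer to $\R^2$.

Fix a smooth even $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. All frequency parameters are powers of $2$. Define
\[
S_N=\chi(D_x/N),\qquad P_N=S_N\,\chi(D_t/8N^2),\qquad Q_\Lambda=\chi(D_t/2\Lambda)-\chi(D_t/\Lambda),
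\]
and, with $C_0=2^{20}$,
\[
U_N=P_Nu,\qquad u_N=U_N-U_{N/2},\qquad H_N=F(u)-F(U_{C_0N}),\qquad \HH_N=P_N(\eta H_{4N}).
\]

Let $c_0>0$ be a small constant. Write $u_0=\sum_{K\ge1}u_{0,K}$, where $u_{0,1}=S_1u_0$ and $u_{0,K}=(S_K-S_{K/2})u_0$ for $K\ge2$. Put
\[
m_N:=c_0^{-1}\sum_{K\ge1}\min(1,N/K)^\sigma\|u_{0,K}\|_{L^2},\qquad \eps:=m_1,\qquad \ell_N:=1+\log N .
\]
Then for $1\le\lambda\le N$,
\begin{equation}\label{envelope}
\|S_Nu_0\|_{L^2}\le c_0m_N,\qquad m_\lambda\le m_N\le(N/\lambda)^\sigma m_\lambda,\qquad \sum_NN^{2s}m_N^2\lesssim c_0^{-2}\|u_0\|_{H^s}^2 .
\end{equation}
The bootstrap hypotheses are the following, for all $N,\lambda\ge1$ and $z\in\R^2$:
\begin{gather}
\|S_Nu\|_{L^\infty_tL^2_x}\le m_N,\tag{B1}\label{B1}\\
\|\p_x(U_N\bar U_N^z)\|_2\le N^{1/2}m_N^2,\tag{B2}\label{B2}\\
\|\eta|U_N|^{p+3}\|_1\le Nm_N^4\qquad(\text{only if }p\ge3),\tag{B3}\label{B3}\\
\|u_N\|_{L^\infty_xL^2_t}\le N^{-1/2}m_N,\quad \|u_N^zS_\lambda u\|_2\le N^{-1/2}\ell_Nm_\lambda m_N\qquad(N\ge16\lambda),\tag{B4}\label{B4}\\
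\|\HH_N\|_2\le Nm_N,\qquad \|U_N^z\HH_N\|_1\le m_N^2 .\tag{B5}\label{B5}
\end{gather}

\begin{proposition}\label{prop:boot}
Suppose that $\eps\le1$ and that \eqref{B1}--\eqref{B5} hold for all $T\le T_0$. Then they hold for all $T\le T_0$ with their right sides multiplied by $C(c_0+\eps^c)$, where $C$ and $c$ depend only on $p$ and $\sigma$.
\end{proposition}

This implies Theorem \ref{thm:bound}. At $T=0$ the function $u$ is a free wave, and the hypotheses hold with a factor $Cc_0$ by the standard bilinear and local smoothing estimates. Changing $T$ to $T'$ changes $\LL u$ by $O_u(|T-T'|)$ in $L^1_tH^1_x$. By Duhamel's formula and the same linear estimates, the ratio of each left side to its right side is therefore continuous in $T$, uniformly in $N,\lambda,z$. If $c_0$ and then $\|u_0\|_{H^s}$ are small, the hypotheses persist up to $T=1$. Now \eqref{B1} and \eqref{envelope} give the theorem.

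We assume \eqref{B1}--\eqref{B5} for the rest of the paper. They are uniform in translations, so by Minkowski's inequality they pass to \emph{averages of translates}, that is, to convolutions with measures of bounded total variation. For instance, $U_\lambda$ and $S_\lambda U_N$ are averages of translates of $S_\lambda u$. We use this freely.

\subsection{Rescaling}

To work \emph{at scale $N$} means to apply \eqref{scaling} so that frequency $N$ becomes frequency $1$. Other frequencies are then measured in units of $N$, every $m_K$ is multiplied by $N^{s_c}$, and $T\le N^2$. The hypotheses keep their form, with the logarithms unchanged. We write $m$ for the rescaled value of $m_N$, and $\ell=\ell_N$. By \eqref{sigma}, $m\le\eps N^{-c}$.

At scale $N$ we replace $y^{(p-1)/2}$ by the increasing function
\[
f(y):=(y+\alpha)^{(p-1)/2}-\alpha^{(p-1)/2},\qquad
(\alpha,L):=\begin{cases}\big(m^2N^{-2},\,(m/N)^{p-3}\big),&p<3,\\ (0,\,m^{p-3}),&p\ge3.\end{cases}
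\]
Put $\delta=\delta_N:=Lm^2$. Then
\begin{equation}\label{f}
f'(y)+y|f''(y)|\lesssim L\quad(0<y\lesssim m^2),\qquad |F(U)-f(|U|^2)U|\lesssim\delta N^{-2}|U| .
\end{equation}
In the original variables,
\begin{equation}\label{delta}
\delta_N=m_N^{p-1}N^{-\min(p-1,5-p)/2}\le\eps^{p-1}N^{-c},
\end{equation}
so $\delta$ absorbs all powers of $\ell$.

Let $\varphi(t,x)=c\la t\ra^{-10}\la x\ra^{-10}$ have integral $1$, and put $g^*:=(\varphi*|g|^2)^{1/2}$. If $g$ has Fourier support in a fixed ball and $\MM$ is a smooth Fourier multiplier, then
\[
|g(z+y)|\lesssim\la y\ra^Cg^*(z),\qquad (\MM g)^*\lesssim g^*\lesssim\varphi^{1/2}*|g| .
\]

\begin{lemma}\label{lem:first}
At scale $N$ let $U=U_K$, where $1\le K\lesssim1$. Then
\begin{gather}
\|U\|_\infty+\|U\|_8+\|U\|_{L^6_tL^\infty_x}\lesssim m,\label{L8}\\
\|\eta F(U)\|_2\lesssim\eps^cm,\qquad \|\LL U\|_2\lesssim\eps^cm+\|\HH_K\|_2\lesssim m,\label{FL2}\\
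\sup_z\|\nabla(U\bar U^z)\|_2\lesssim\sup_z\|\p_x(U\bar U^z)\|_2+m\|\LL U\|_2\lesssim m^2,\label{grad}\\
\|(U^*)^3(\LL U)^*\|_1\lesssim m^4\qquad\text{if }p\ge3.\label{X}
\end{gather}
\end{lemma}

\begin{proof}
The bound \eqref{L8} follows from Bernstein's inequality, \eqref{B2}, and the fixed time inequality $\|U\|_{L^\infty}^6\lesssim\|\p_x|U|^2\|_{L^2}^2\|U\|_{L^2}^2$.

If $p\ge3$, \eqref{B3} gives $\|\eta F(U)\|_2^2\lesssim m^{p+1}$. If $p<3$, interpolation between $L^2$ and $L^8$ gives $\|\eta F(U)\|_2\lesssim N^{(4-p)/3}m^p$, and $N^{(4-p)/3}m^{p-1}\le\eps^{p-1}N^{(p-1)\sigma-(7-p)/6}\le\eps^{p-1}$. Since
\begin{equation}\label{LU}
\LL U=P_K(\eta F(U_{4C_0K}))+\HH_K,
\end{equation}
this proves \eqref{FL2}.

By the equation, $\p_{t_1}+\p_{t_2}$ acts on $U(z_1)\bar U(z_2)$ as $i(\p_{x_1}-\p_{x_2})(\p_{x_1}+\p_{x_2})$, up to terms containing $\LL U$. The first factor acts on this band-limited function as an average of translations. This gives \eqref{grad}.

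In \eqref{X} the contribution of $\HH_K$ is $O(m^4)$ by \eqref{B5}. The star of the other term in \eqref{LU} is $O(\varphi^{1/2}*(\eta|U_{4C_0K}|^p))$. For this term use H\"older's inequality and the bound $\|\eta^z(U^*)^{p+3}\|_1\lesssim m^4+\la z\ra m^{p+3}$, which follows from \eqref{B1} and \eqref{B3}.
\end{proof}

\subsection{Local approximation by plane waves}

Let $g\ne0$ have Fourier support in a fixed ball, and suppose that $\|g\|_{L^\infty_tL^2_x}\lesssim m$ and $\sup_z\|\nabla(g\bar g^z)\|_2\lesssim m^2$. This holds for $U$ and for its images under smooth multipliers. The \emph{local density} and \emph{local frequency} of $g$ are
\[
\rho:=(g^*)^2,\qquad k:=\rho^{-1}\varphi*\Im(\bar g\nabla g)\in\R^2 .
\]
We write $v$ for the spatial component of $k$. Clearly $|k|\lesssim1$. The distance of $g$ from a plane wave is measured by
\begin{gather*}
\Gamma(y_1,y_2):=(\nabla_{y_1}+\nabla_{y_2})\big(g(y_1)\bar g(y_2)\big),\\
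B(z_1,z_2)^2:=\iint\varphi(z_1-y_1)\varphi(z_2-y_2)|\Gamma(y_1,y_2)|^2\,dy_1dy_2 .
\end{gather*}
Put $B_0(z)=B(z,z)$, $b:=\min(\rho,\la\cdot\ra^{-8}*B_0)$ and $e:=b\rho^{-1/2}$. Then $B_0\lesssim b$, $e\le\rho^{1/2}$, and
\begin{equation}\label{bL2}
\|b\|_2+\sup_z\|B(\cdot,\cdot+z)\|_2\lesssim m^2 .
\end{equation}

\begin{lemma}\label{lem:plane}
The following hold pointwise.
\begin{itemize}
\item[(i)] $|\nabla\rho|+|\nabla^2\rho|+\rho|\nabla k|\lesssim b$, and $|k(z_1)-k(z_2)|\le B(z_1,z_2)(\rho(z_1)\rho(z_2))^{-1/2}$.
\item[(ii)] With $k=k(z)$ frozen, $(\nabla g-ikg)^*(z)\lesssim e(z)$ and
\[
g(z+y)=g(z)\exp(ik\cdot y)+O(\la y\ra^Ce(z)).
\]
\item[(iii)] Let $Q=\MM_1g\,\overline{\MM_2g}$, where the $\MM_j$ have smooth symbols $\mu_j$. Then $|\nabla Q(z+y)|\lesssim\la y\ra^Cb(z)$, and both $Q$ and $\varphi*Q$ equal $\rho\mu_1(k)\overline{\mu_2(k)}+O(b)$.
\end{itemize}
\end{lemma}

\begin{proof}
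The function $\nabla Q$ is the integral of $\Gamma$ against a Schwartz kernel, so $|\nabla Q(z+y)|\lesssim\la y\ra^CB_0(z)$. Integrating along segments gives
\[
|Q-\varphi*Q|+\varphi*|\nabla Q|\lesssim\la\cdot\ra^{-8}*B_0 .
\]
The left side is also $O(\rho)$, so it is $O(b)$. Taking $Q=|g|^2$ and $Q=\bar g\nabla g$ proves the first part of (i). The second part follows by Cauchy--Schwarz from
\begin{equation}\label{wedge}
\Im(\bar g\nabla g)(y_1)|g(y_2)|^2-|g(y_1)|^2\Im(\bar g\nabla g)(y_2)=\Im\big(\Gamma(y_1,y_2)\bar g(y_1)g(y_2)\big).
\end{equation}
Next,
\[
\rho(z)(\nabla g-ik(z)g)(y_1)=\int\varphi(z-y_2)\Gamma(y_1,y_2)g(y_2)\,dy_2-\tfrac12\nabla\rho(z)g(y_1).
\]
This gives the first bound in (ii). Since $\nabla g-ikg$ is band-limited, it is then $O(\la y\ra^Ce(z))$ at $z+y$, and integration along a segment gives the second. Finally (ii) implies $\MM_jg=\mu_j(k)g+O(e)$, and we have seen that $|g|^2=\rho+O(b)$. This completes (iii).
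\end{proof}

Terms quadratic in $b$ are integrable over spacetime by \eqref{bL2}. We shall also meet expressions $G(\rho)\p_x\psi(v)$, which are only linear in $b$. The next lemma makes them quadratic, modulo a derivative, by passing to coarser scales. For $r\ge1$ let
\[
\varphi_r(t,x)=r^{-1}\varphi(t,x/r),\qquad \rho_r=\varphi_r*|g|^2,\qquad v_r=\rho_r^{-1}\varphi_r*\Im(\bar gg_x)=O(1).
\]

\begin{lemma}\label{lem:area}
The functions $\beta_r:=|\nabla_{x,r}\rho_r|+r\rho_r|\nabla_{x,r}v_r|$ satisfy $\beta_r\lesssim\rho_r$ and $\|\beta_r\|_2\lesssim m^2$. For $C^1$ functions $G,\psi$ and $R\ge1$,
\begin{multline}\label{area}
G(\rho)\p_x\psi(v)=G(\rho_R)\p_x\psi(v_R)-\p_x\int_1^RG(\rho_r)\p_r\psi(v_r)\,dr\\
+O\Big(\|\psi'\|_{L^\infty}\int_1^R\frac{|G'(\rho_r)|}{\rho_r}\beta_r^2\,\frac{dr}r\Big).
\end{multline}
\end{lemma}

\begin{proof}
We have $|\nabla_{x,r}\varphi_r|\lesssim\varphi_r/r$, whence $\beta_r\lesssim\rho_r$. Since $\p_r\varphi_r=-\p_x(x\varphi_r/r)$, both derivatives of $\rho_r$ are averages of translates of $\p_x|g|^2$. The quotient rule and \eqref{wedge} give
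\[
r\rho_r|\nabla_{x,r}v_r|(z)\lesssim\Big(\iint\varphi_r(z-y_1)\varphi_r(z-y_2)|\Gamma|^2\,dy_1dy_2\Big)^{1/2}.
\]
This proves the $L^2$ bound. For \eqref{area}, integrate in $r$ the identity
\[
\p_r\big(G(\rho_r)\p_x\psi(v_r)\big)-\p_x\big(G(\rho_r)\p_r\psi(v_r)\big)=G'(\rho_r)\big(\p_r\rho_r\,\p_x\psi(v_r)-\p_x\rho_r\,\p_r\psi(v_r)\big).\qedhere
\]
\end{proof}

We also record the mass and momentum identities for a general function $Y$:
\begin{equation}\label{laws}
\begin{aligned}
\p_t|Y|^2+2\p_x\Im(\bar YY_x)&=2\Im(\bar Y\LL Y),\\
\p_t\Im(\bar YY_x)+\p_x\big(2|Y_x|^2-\tfrac12\p_x^2|Y|^2\big)&=2\Re(\bar Y_x\LL Y)-\p_x\Re(\bar Y\LL Y).
\end{aligned}
\end{equation}

\section{A priori bounds: Transfer from high to low frequencies}\label{sec:highlow}

We estimate the forcing $\eta H_M$ by duality. For $\lambda\ge1$ define
\[
\|w\|_{(\lambda)}:=\|w\|_{L^\infty_tL^2_x}+\lambda^{-1/2}\|w\|_\infty+\sup_{N\ge16\lambda,\ z}\frac{N^{1/2}}{\ell_Nm_N}\|wu_N^z\|_2 .
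\]
We say that $w$ has \emph{type $(\kappa,M)$} if its Fourier support lies in $\{|\xi|\le\kappa,\ |\tau|\le M^2\}$. For $N>C_0M$ put
\[
g_N=U_{4N}-U_{N/32},\quad h_N=g_N^*,\quad A_N(t)=\sup_xU_{8N}^*(t,x),\quad \kappa_N=\max(\kappa,M^2/N),
\]
where the stars are taken at scale $N$. If $3<p<4$, let
\[
R(w):=\sum_{N>C_0M}N^{-1/2}\ell_Nm_Nm_{\kappa_N}\|wA_N^{p-3}h_N\|_2 .
\]
For other $p$ let $R(w):=0$. Since $A_N\lesssim N^{1/2}m_N$ and $\sigma<\frac12$, a bound
\begin{equation}\label{Rterm}
\|wh_N\|_2\le\theta N^{-1/2}\ell_Nm_N(\lambda/\kappa_N)^{1/2}
\end{equation}
with $\lambda\le\kappa$ implies that the $N$th term of $R(w)$ is $O(\theta\delta_N\ell_N^2m_\lambda)$.

\begin{proposition}\label{prop:highlow}
If $1\le\lambda\le\kappa\le M$ and $w$ has type $(\kappa,M)$, then
\[
|\la w,\eta H_M\ra|\lesssim\eps^cm_\lambda\|w\|_{(\lambda)}+R(w).
\]
\end{proposition}

Normalize $\|w\|_{(\lambda)}=1$, and write $H_M=\sum_{N>C_0M}(F(U_N)-F(U_{N/2}))$. We treat the $N$th term at scale $N$, where $N^{-1}\le\lambda\le2^{-20}$. Let $\rho,k,b,e$ be attached to $U:=U_8$, and write $g,h,A$ for $g_1,h_1,A_1$. Then $\|wh\|_2\lesssim\ell m$. If $\tilde A(t)\ge0$ has $L^6$ norm $O(m)$, as $A$ does by \eqref{L8}, then $\|w\tilde A^3h\|_2\lesssim\lambda^{1/2}m^4$. By H\"older's inequality,
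\begin{equation}\label{interp}
\|w\tilde A^{3\theta}h\|_2\lesssim\ell\lambda^{\theta/2}m^{1+3\theta}\qquad(0\le\theta\le1).
\end{equation}

Let $J:=f(|U_1|^2)U_1-f(|U_{1/2}|^2)U_{1/2}$. Let $P=P_{c_1}$ for a fixed $c_1\le2^{-10}$, and suppose that $Pw=w$. Then $|\eta w-P(\eta w)|\lesssim\lambda^{1/2}\la\operatorname{dist}(t,\{0,T\})\ra^{-10}$, and $\|J\|_{L^\infty_tL^1_x}\lesssim\delta m$. Since $\lambda^{1/2}m\le m_\lambda$, it follows that
\begin{equation}\label{layer}
\la w,\eta J\ra=\la\eta w,PJ\ra+O(\delta m_\lambda).
\end{equation}

\subsection{The cases $p\le3$ and $p\ge4$}

\begin{lemma}\label{lem:crude}
We have $|PJ|\lesssim Lhb$. If $p\ge3$, then $|PJ|\lesssim\rho^{(p-3)/2}hb$.
\end{lemma}

\begin{proof}
Put $W=U_{1/2}+\theta u_1$ and $n=|W|^2$. Then
\[
J=\int_0^1\Big(\big(f(n)+nf'(n)\big)u_1+f'(n)W^2\bar u_1\Big)\,d\theta .
\]
To compute $PJ(z)$, freeze $n$ at its value at $z$. By \eqref{f} the function $f+yf'$ has Lipschitz constant $O(L)$, and $|f'(y_1)-f'(y_2)|y_2\lesssim L|y_1-y_2|$. So Lemma \ref{lem:plane}(iii) shows that the error is $O(Lhb)$. The first frozen term vanishes, since $Pu_1=0$.

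For the second, $P(U_{1/16}^2\bar u_1)=0$ by Fourier support. Hence
\[
P(W^2\bar u_1)=P\big((W-U_{1/16})Q\big),\qquad Q=(W+U_{1/16})\bar u_1 .
\]
The function $W-U_{1/16}$ is the image of $g$ under a smooth multiplier, and it is annihilated by $P$. Freezing $Q$ therefore gives the bound $O(hb)$. When $p\ge3$, the constant $L$ can be replaced at the point $z+y$ by $\la y\ra^C\rho(z)^{(p-3)/2}$ throughout.
\end{proof}

Take $c_1=2^{-10}$, so that $Pw=w$. If $p\le3$, then by \eqref{f}, \eqref{layer} and the lemma, the $N$th term contributes $O(\ell\delta m)$. In the original variables,
\[
\delta_Nm_N=m_N^pN^{-(p-1)/2}\le\eps^{p-1}m_\lambda N^{p\sigma-(p-1)/2},
\]
so the sum converges by \eqref{sigma}.

If $p\ge4$, \eqref{interp} with $\theta=\frac{p-3}3$ gives $|\la\eta w,PJ\ra|\lesssim\ell\delta\lambda^{(p-3)/6}m$. For these powers $\frac{p-3}6\ge\frac{5-p}{2(p-1)}>\sigma$, so this is $O(\ell\delta m_\lambda)$. It is summable by \eqref{delta}. Proposition \ref{prop:highlow} is proved in both cases.

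\subsection{The case $3<p<4$}

Put $\gamma:=\frac{p-3}2\in(0,\frac12)$. Now $J=F(U_1)-F(U_{1/2})$ and $\delta=m^{p-1}$. The conditions $(p-1)\sigma<\frac{5-p}2$ and $p\sigma<1$ give
\begin{equation}\label{acceptable}
\ell^C\delta(\lambda/K)^\gamma m_K\lesssim\ell^C\delta N^{\max(\sigma-\gamma,0)}m_\lambda\lesssim\eps^cN^{-c}m_\lambda\qquad(\lambda\le K\lesssim1).
\end{equation}
We call contributions of this size \emph{acceptable}. Take $c_1=2^{-40}$ from now on.

The first step is to show that $PJ$ is essentially a potential times $PU$. Let $v_g$ be the local spatial frequency of $g$ (we may assume $g\ne0$), and set
\[
\VV:=h^{p-1}\psi(v_g),\qquad \psi(\xi):=\tfrac{p+1}2\big(\chi(\xi)^{p-1}-\chi(2\xi)^{p-1}\big).
\]
The function $\psi$ is $C^2$ and supported in $\frac12\le|\xi|\le2$.

\begin{lemma}\label{lem:potential}
$\|w(PJ-\VV PU)\|_1\lesssim\ell\delta\lambda^\gamma m$.
\end{lemma}

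\begin{proof}
Let $E=PJ-\VV PU$ and $X=b^2+\rho^{3/2}(\LL U)^*$, so that $\|X\|_1\lesssim m^4$ by \eqref{X}. We claim that
\begin{equation}\label{two}
|E|\lesssim\rho^{(p-3)/2}hb\qquad\text{and}\qquad|E|\lesssim\rho^{(p-4)/2}X .
\end{equation}
Together these give $|E|\lesssim(hb)^{4-p}X^{p-3}$. The lemma then follows from
\[
\|wE\|_1\lesssim(\|wh\|_2\|b\|_2)^{4-p}(\|w\|_\infty\|X\|_1)^{p-3}\lesssim\ell\lambda^\gamma m^p .
\]

We prove \eqref{two} at the origin. Write $k(0)=(\tau,\xi)$, $a=U(0)$ and $U=\Omega+Z$, where $\Omega(y)=a\exp(ik\cdot y)$. By Lemma \ref{lem:plane}(ii), $|Z(y)|\lesssim\la y\ra^Ce$. Since $h^2(v_g-\xi)=\varphi*\Im(\bar g(g_x-i\xi g))$, the same lemma gives
\begin{equation}\label{vg}
h|v_g-\xi|\lesssim e .
\end{equation}
If $|\xi|\le\frac18$ and $\VV\ne0$, this forces $h\lesssim e$. If $|\xi|>\frac18$, then $P\Omega=0$ and $|PU|\lesssim e$. In both cases $|\VV PU|\lesssim h^{p-2}b$. With Lemma \ref{lem:crude} this proves the first bound in \eqref{two}.

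The second bound reads $|E|\lesssim\rho^{(p-2)/2}e^2+\rho^{(p-1)/2}(\LL U)^*$. It is trivial unless $e+(\LL U)^*\ll\rho^{1/2}$, so assume this. Then $|a|^2\sim\rho$. Since $\LL U(0)=-(\tau+\xi^2)a+O(e)$, we also have $|\tau+\xi^2|\le10^{-3}$. In particular $P_K\Omega=\chi(\xi/K)\Omega$ for $K=1,\frac12$. As $F\in C^2$, Taylor's formula gives for these $K$
\begin{multline*}
F(U_K)=\chi(\xi/K)^p|a|^{p-1}\Omega+\chi(\xi/K)^{p-1}\Big(\tfrac{p+1}2|a|^{p-1}P_KZ+\tfrac{p-1}2|a|^{p-3}\Omega^2\overline{P_KZ}\Big)\\
+O(\la y\ra^C\rho^{(p-2)/2}e^2).
\end{multline*}

Suppose that $|\xi|\le\frac18$. The main terms of $J$ are then constant multiples of $u_1$ and $\Omega^2\bar u_1$, and $P$ annihilates both. Also $|\VV PU|\lesssim e^{p-1}\rho^{1/2}\le\rho^{(p-2)/2}e^2$, as required.

Suppose that $|\xi|>\frac18$. Then $P\Omega=0$ and $PP_KZ=PU$. The term $P(\Omega^2\overline{P_KZ})$ involves only frequencies of $Z$ within $O(c_1)$ of $2k$. There $Z$ and $U$ have the same Fourier transform, and the symbol of $\LL$ is bounded away from zero, because $2\tau+4\xi^2\ge\frac1{40}$. So this term is $O(\rho(\LL U)^*)$. Thus $PJ=|a|^{p-1}\psi(\xi)PU$ up to permitted errors. If $\psi(\xi)\ne0$, then $h^2=|a|^2+O(b)$ by Lemma \ref{lem:plane}(iii). With \eqref{vg} this shows that $\VV=|a|^{p-1}\psi(\xi)+O(\rho^{(p-2)/2}e)$. Since $|PU|\lesssim e$, the proof is complete.
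\end{proof}

The potential $\VV$ travels with speed comparable to $1$. It therefore interacts weakly with a wave that oscillates in space but changes slowly in time. For $\lambda\le K\le4c_1$, let
\[
u':=\chi(256D_t/K)(S_K-S_{K/2})PU .
\]

\begin{lemma}\label{lem:transport}
If $K\ge256\max(\kappa,M^2)$, then $|\la\eta w,\VV u'\ra|\lesssim\ell^C\delta(\lambda/K)^\gamma m_K$.
\end{lemma}

\begin{proof}
In this proof $\rho=h^2$, $v=v_g$, $b$ and $\beta_r$ are attached to $g$. By \eqref{B1} and \eqref{B4},
\begin{equation}\label{uprime}
\|u'\|_\infty\lesssim K^{1/2}m_K,\qquad \sup_z\|u'g^z\|_2\lesssim\ell mm_K .
\end{equation}
We have $\Xi(\bar wu')=\bar wu'$ for an even multiplier $\Xi$, smooth at scale $K$, supported where $|\xi|\sim K$ and $|\tau|\le|\xi|/4$. Commuting $\Xi$ with $\eta$ as in \eqref{layer} costs $\|wu'\|_\infty K^{-1}\delta\lesssim\delta(\lambda/K)^{1/2}m_K$. It remains to bound $\|wu'\,\Xi\VV\|_1$.

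Decompose $y^{(p-1)/2}=\sum_\mu G_\mu(y)$ smoothly over dyadic $\mu>0$, with $G_\mu$ supported where $y\sim\mu^2$. Fix $\mu$, write $G=G_\mu$, and put
\[
\psi_j(v)=(2v)^{-j}\psi(v),\qquad \VV_j=G(\rho)\psi_j(v)\qquad(j\ge0).
\]
The $C^2$ norm of $\psi_j$ is $O((1+j)^2)$. Since $|\VV_0|\lesssim\mu^{p-3}h^2$, we have
\begin{equation}\label{trivial}
\|wu'\,\Xi\VV_0\|_1\lesssim\ell^2\mu^{p-3}m^2m_K .
\end{equation}

For a second bound, average \eqref{laws} for $g$ against $\varphi$. This gives
\[
\rho_t+2(\rho v)_x=s_0,\qquad (\rho v)_t+(2\rho v^2+q)_x=s_1 .
\]
Here $|s_0|+|s_1|\lesssim U^*(\LL U)^*$. Also $q=2((g_x-ivg)^*)^2-\frac12\rho_{xx}$, with $v$ frozen, so $q=O(b)$ by Lemma \ref{lem:plane}. The chain rule yields
\[
\p_t\VV_{j+1}+\p_x\VV_j=2(G-\rho G')\psi_{j+1}v_x-\frac{G\psi_{j+1}'}\rho q_x+G'\psi_{j+1}s_0+\frac{G\psi_{j+1}'}\rho(s_1-vs_0).
\]
We suppress polynomial factors in $j$. The last two terms are $O(\mu^{p-5}(U^*)^3(\LL U)^*)$. The second term is $\p_xO(\mu^{p-4}\rho^{1/2}b)+O(\mu^{p-5}b^2)$. To the first we apply \eqref{area}, with $R=1/K$ and a primitive of $\psi_{j+1}$. Altogether,
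\[
\p_t\VV_{j+1}+\p_x\VV_j=\p_x\Pi_j+K\Pi_j'+E_j,
\]
where $\|E_j\|_1\lesssim\ell\mu^{p-5}m^4$ and
\[
|\Pi_j|+|\Pi_j'|\lesssim\mu^{p-4}\Big(\rho^{1/2}b+\rho_R^{1/2}\beta_R+\int_1^R\rho_r^{1/2}\beta_r\,\frac{dr}r\Big).
\]

Iterating in $j$, we obtain
\[
\Xi\VV_0=\sum_{j\ge0}\Xi(-\p_t\p_x^{-1})^j\big(\Pi_j+K\p_x^{-1}\Pi_j'+\p_x^{-1}E_j\big)=:\VV'+\VV'',
\]
where $\VV''$ collects the terms with $E_j$. The kernel of $\Xi(\p_t\p_x^{-1})^j$ has $L^1$ norm $O(2^{-j})$, and a further $\p_x^{-1}$ costs $K^{-1}$. So the series converges. By \eqref{uprime} and Cauchy--Schwarz,
\[
\|u'\VV'\|_1\lesssim\ell^2\mu^{p-4}m^3m_K,\qquad \|\VV''\|_1\lesssim\ell K^{-1}\mu^{p-5}m^4 .
\]
Pointwise, $|\Xi\VV_0|\le|\VV'|+|\Xi\VV_0|^{1/2}|\VV''|^{1/2}$. Moreover $\||u'|^2\Xi\VV_0\|_1\lesssim\ell^2\mu^{p-3}m^2m_K^2$. Hence
\begin{equation}\label{nontrivial}
\|wu'\,\Xi\VV_0\|_1\lesssim\ell^2(\lambda/K)^{1/2}\mu^{p-4}m^3m_K .
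\end{equation}
Use \eqref{trivial} for $\mu\le m(\lambda/K)^{1/2}$ and \eqref{nontrivial} for larger $\mu$. Both sums converge because $3<p<4$, and they give the stated bound.
\end{proof}

What is left is the part of $PU$ that changes quickly in time. By the equation, its contribution is again a pairing with $\eta F(u)$, and this allows us to close the estimate recursively.

\begin{proof}[Proof of Proposition \ref{prop:highlow} for $3<p<4$]
Fix $\lambda$ and a large constant $C_1$. Let $D\ge0$ be the least number such that
\begin{equation}\label{D}
|\la w,\eta H_M\ra|\le Dm_\lambda\|w\|_{(\lambda)}+C_1R(w)
\end{equation}
for all $w,\kappa,M$ as in the proposition. It is finite because $u\in L^\infty_tH^1_x$. We show that $D\lesssim\eps^c(1+D)$. This suffices when $\eps$ is small, which we may assume since Proposition \ref{prop:boot} is otherwise trivial.

Consider the $N$th term at scale $N$, and let $\kappa_1=\max(\kappa,M^2)$. If $\kappa_1>c_1^2$, then $m\lesssim m_{\kappa_1}$. In this case \eqref{layer} and Lemma \ref{lem:crude}, applied with $P_{2^{-10}}$, bound the term by an acceptable error plus a constant times the $N$th term of $R(w)$.

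Otherwise $Pw=w$. By \eqref{layer} and Lemma \ref{lem:potential} we need only consider $\la\eta w,\VV PU\ra$. Split
\[
PU=S_{128\kappa_1}PU+\sum_{K\ge256\kappa_1}\Big(\chi(256D_t/K)+\sum_{\Lambda\ge K/256}Q_\Lambda\Big)(S_K-S_{K/2})PU .
\]
Only $K\le4c_1$ and $\Lambda\le16c_1^2$ occur, so there are $O(\ell^2)$ summands. By \eqref{B4}, the first contributes at most a constant times the $N$th term of $R(w)$. These two constants determine $C_1$. The summands containing $\chi(256D_t/K)$ are acceptable by Lemma \ref{lem:transport}.

In each remaining summand $\Lambda\gg K^2$. Its contribution therefore equals
\[
\la w',\eta F(u)\ra,\qquad w':=\LL^{-1}Q_\Lambda(S_K-S_{K/2})P(\eta\VV w).
\]
The function $w'$ has type $(2K,M')$ for some $M'\sim\Lambda^{1/2}$ with $2K\le M'\le16c_1$. Put $\varphi_{\Lambda,K}(t,x)=\Lambda K\varphi(\Lambda t,Kx)$. Since $w$ has Fourier support in $\{|\xi|\le K,\ |\tau|\le\Lambda\}$, it is essentially constant at the scale of this weight, and so
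\[
|w'|\lesssim(\varphi_{\Lambda,K}*|w|)\,\Theta,\qquad \Theta:=\Lambda^{-1}\varphi_{\Lambda,K}*h^{p-1}\lesssim\delta K/\Lambda\lesssim\delta .
\]
In particular $\|w'\|_{(\lambda)}\lesssim\delta$. By \eqref{D},
\begin{equation}\label{child}
|\la w',\eta F(u)\ra|\le CD\delta m_\lambda+|\la w',\eta F(U_{C_0M'})\ra|+C_1R(w').
\end{equation}
We claim that the last two terms are acceptable. Since $C_0M'\le2^{-16}$, \eqref{B4} applies to the product of $g$ and $U_{C_0M'}$. So the first of these terms is at most a constant times
\[
\lambda^{1/2}\Lambda^{-1}m^{p-3}(\ell mm_{M'})^2(M'^{1/2}m_{M'})^{p-2}\sim\ell^2\delta\,\delta_{M'}(\lambda/M')^{1/2}m_{M'},
\]
which is acceptable.

Now consider the term of $R(w')$ with frequency $N'$, and put $\kappa'=\max(2K,M'^2/N')$. Suppose first that $N'\notin[2^{-20},2^{20}]$. Then \eqref{B4} applies to the product of $g$ and $g_{N'}$. Since $\Theta^2\lesssim\delta K\Lambda^{-2}m^{p-3}\varphi_{\Lambda,K}*h^2$ and $K\lesssim\Lambda$,
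\[
\|\Theta h_{N'}\|_2^2\lesssim(\delta\ell\ell_{N'}m_{N'})^2\frac K{\Lambda^2\max(1,N')}\lesssim\frac{(\delta\ell\ell_{N'}m_{N'})^2}{N'\kappa'} .
\]
Thus $w'$ satisfies \eqref{Rterm} at frequency $N'$, with $\theta=C\delta\ell$. These terms sum to $O(\delta\ell m_\lambda)$.

For the remaining $O(1)$ values of $N'$ we have $\kappa'\sim\Lambda$. Let $\bar A^6=\varphi_{\Lambda,K}*A^6$, a function of $t$ with $\|\bar A\|_{L^6}\lesssim m$. Then $\Theta\lesssim\Lambda^{-1}\bar A^{p-1}$ and $\Theta\lesssim m^2\bar A^{p-3}$, whence $\Theta\lesssim\Lambda^{-\gamma}m^{2-2\gamma}\bar A^{4\gamma}$. Apply \eqref{interp}, for $h_{N'}$, with $\tilde A=\bar A+A_{N'}$ and $\theta=2\gamma$. This gives
\[
\|w'A_{N'}^{p-3}h_{N'}\|_2\lesssim\ell(\lambda/\Lambda)^\gamma m^{2p-3}.
\]
The corresponding term of $R(w')$ is $O(\ell^2\delta^2(\lambda/\kappa')^\gamma m_{\kappa'})$, which is acceptable.

Summing \eqref{child} and the earlier contributions over $K$, $\Lambda$ and $N$ gives $D\lesssim\eps^c(1+D)$.
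\end{proof}

\subsection{Two consequences}

We return to the original variables. By \eqref{B1} and the first part of \eqref{B4}, $\varphi_{\Lambda,\lambda}*|u_N|^2\lesssim m_N^2\min(\lambda,\Lambda/N)$ for $N\ge16$. Hence
\begin{equation}\label{box}
|w|\lesssim\varphi_{\Lambda,\lambda}*|w_0|\quad\Longrightarrow\quad\|wu_N^z\|_2\lesssim\|w_0\|_2\,m_N\min(\lambda,\Lambda/N)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:conseq}
The bounds \eqref{B5} hold with an extra factor $C\eps^c$. Moreover,
\begin{equation}\label{fast}
\|u_N^z(S_\lambda u-U_\lambda)\|_2\lesssim\eps^cN^{-1/2}\ell_Nm_\lambda m_N\qquad(N\ge16\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=P_\lambda w_0$, where either $\|w_0\|_2\le\lambda^{-1}$ or $|w_0|\le|U_\lambda^z|/m_\lambda$. Then $w$ has type $(2\lambda,4\lambda)$, and $\|w\|_{(\lambda)}\lesssim1$ by \eqref{box} or \eqref{B4}. By \eqref{Rterm}, $R(w)\lesssim\eps^cm_\lambda$. Proposition \ref{prop:highlow} and duality give the first assertion.

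We have $S_\lambda u-U_\lambda=\sum_{\Lambda\ge8\lambda^2}Q_\Lambda S_\lambda u$. So \eqref{fast} follows from \eqref{box} once we show that
\[
\|Q_\Lambda S_\lambda u\|_2\lesssim\eps^c\Lambda^{-1/2}m_\lambda .
\]
By the equation and duality, it suffices to prove $|\la w,\eta F(u)\ra|\lesssim\eps^cm_\lambda$ when $\|w\|_2=\Lambda^{-1/2}$ and $w$ has Fourier support in $\{|\xi|\le2\lambda,\ \Lambda\le|\tau|\le4\Lambda\}$. Such a $w$ has type $(2\lambda,M)$ with $4\Lambda\le M^2\le8\Lambda$. By \eqref{box} it satisfies $\|w\|_{(\lambda)}\lesssim1$, and \eqref{Rterm} with $\theta\lesssim1$. Proposition \ref{prop:highlow} thus handles $\la w,\eta H_M\ra$.

It remains to bound $\la w,\eta F(U)\ra$ at scale $M$, where $U=U_{C_0}$ and $\|w\|_2\sim1$. If $\lambda\ge2^{-10}$ at this scale, use \eqref{FL2}. Otherwise $w=\MM w$ for a fixed multiplier $\MM$ supported in a compact set where $\tau+\xi^2\ne0$. Replacing $F(U)$ by $f(|U|^2)U$ costs $O(\delta m/M)=O(\delta m_\lambda)$, by \eqref{f} and Cauchy--Schwarz. Commuting $\MM$ with $\eta$ costs $O(\delta m_\lambda)$, as in \eqref{layer}. Freezing $f(|U|^2)$ gives
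\[
|\MM(f(|U|^2)U)|\lesssim L\rho|\MM U|+L\rho^{1/2}b .
\]
Since $\|\MM U\|_2\lesssim\|\LL U\|_2\lesssim m$, the right side is $O(\delta m)$ in $L^2_tL^1_x$. Finally $\|w\|_{L^2_tL^\infty_x}\lesssim\lambda^{1/2}$ and $\lambda^{1/2}m\le m_\lambda$.
\end{proof}

\section{A priori bounds: Morawetz estimates}\label{sec:morawetz}

We now improve \eqref{B1}--\eqref{B4}. Work at scale $N$, and let $\rho,v,b,e,B,\beta_r$ be attached to $U:=U_{16C_0}$. Let $a$ be one of the symbols $\chi(\xi)$ or $a_\pm(\xi):=1_{\pm\xi>0}(\chi(\xi)-\chi(2\xi))$. Define
\[
Y:=a(D_x)U_4+\LL^{-1}(1-P_4)a(D_x)(\eta F(U)),
\]
so that
\begin{equation}\label{Y}
\LL Y=a(D_x)(\eta F(U))+a(D_x)\HH_4 .
\end{equation}
The kernel of $\LL^{-1}(1-P_4)a(D_x)$ is $O(\varphi)$, because its symbol is smooth, has compact support in $\xi$, and behaves like $-a(\xi)/\tau$ for large $\tau$.

Call a function $Z$ \emph{negligible} if it and each of its $x$-derivatives are $O(\varphi*Z_0)$ for some $Z_0$ with $\|Z_0\|_2\lesssim\eps^cm$. By Lemma \ref{lem:conseq} and \eqref{FL2}, we now have $\|\LL U\|_2\lesssim\eps^cm$. Hence the functions
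\begin{equation}\label{negligible}
Y-a(D_x)U_4,\quad a(D_x)(U-U_4),\quad U_1-\chi(D_x)U,\quad u_1-(a_++a_-)(D_x)U
\end{equation}
are negligible. For the last three, this is because their Fourier supports avoid the parabola $\tau=-\xi^2$.

\subsection{Approximate conservation laws}

Put $n=|Y|^2$, $j=\Im(\bar YY_x)$ and
\[
G(y)=\int_0^yy'f'(y')\,dy',\qquad \psi_0=(a^2)',\qquad \psi_1=(\xi a^2)' .
\]
Then $0\le G(\rho)\lesssim L\rho^2$.

\begin{lemma}\label{lem:laws}
We have
\[
\p_tn+\p_x(2j+\Pi_0)=E_0,\qquad \p_tj+\p_x(2|Y_x|^2-\tfrac12n_{xx}+\Pi_1)=E_1,
\]
where $\|E_i\|_1\lesssim\eps^cm^2$ and
\begin{equation}\label{Pi}
|\Pi_i-\eta\psi_i(v)G(\rho)|\lesssim\eta L\Big(\rho b+\int_1^N\rho_r\beta_r\,\frac{dr}r\Big).
\end{equation}
If $a=a_\pm$, then also
\begin{equation}\label{Piann}
|\Pi_0|\lesssim\eta\delta\ell\,W+E,
\end{equation}
where $\|E\|_1\lesssim\delta\ell m^2$ and $W$ is an average of translates of $|U-U_{1/32}|^2$.
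\end{lemma}

\begin{proof}
Insert \eqref{Y} into the right sides of \eqref{laws}. Up to errors of size $O(\eps^cm^2)$ in $L^1$, we may make three changes. We drop $\HH_4$, by Lemma \ref{lem:conseq}. We replace $Y$ by $Y_0=a(D_x)U$, by \eqref{FL2}. We replace $F(U)$ by $VU$, where $V=f(|U|^2)$, by \eqref{f}. With $\mathcal C=[a(D_x),V]U$, the right sides become $\eta$ times
\begin{equation}\label{sources}
2\Im(\bar Y_0\mathcal C)\qquad\text{and}\qquad -V_x|Y_0|^2+2\Re(\overline{\p_xY_0}\,\mathcal C)-\p_x\Re(\bar Y_0\mathcal C).
\end{equation}

Write $\equiv$ for equality modulo $O(Lb^2)+\p_xO(L\rho b)$, and let $\check a$ be the kernel of $a(D_x)$. By Lemma \ref{lem:plane}, $V(x-y)=f(\rho(x))+O(\la y\ra^CLb(x))$, and
\[
\bar Y_0\mathcal C=\rho\,a(v)\int\check a(y)e^{-ivy}\big(V(x-y)-V(x)\big)\,dy+O(Lb^2).
\]
Now
\[
V(x-y)-V(x)=-y\,\p_xf(\rho)+\p_x\int_0^y\big(f(\rho(x))-V(x-y')\big)\,dy',
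\]
and the last integral is $O(\la y\ra^CLb)$. Since $\p_x(\rho a(v)e^{-ivy})=O(\la y\ra b)$, it follows that
\[
\bar Y_0\mathcal C\equiv-i(aa')(v)\,\p_xG(\rho).
\]
In the same way,
\[
\overline{\p_xY_0}\,\mathcal C\equiv-v(aa')(v)\,\p_xG(\rho),\qquad V_x|Y_0|^2\equiv a(v)^2\p_xG(\rho),\qquad \p_x(\bar Y_0\mathcal C)\equiv0 .
\]
So the expressions \eqref{sources} are congruent to
\[
-\psi_i(v)\p_xG(\rho)=-\p_x\big(\psi_i(v)G(\rho)\big)+G(\rho)\p_x\psi_i(v),\qquad i=0,1 .
\]
Apply \eqref{area} with $R=N$. Its first term, multiplied by $\eta$, has $L^1$ norm at most $CLN^{-1}\|\eta\rho_N\|_2\|\beta_N\|_2\lesssim\delta m^2$. Its last term has $L^1$ norm $O(\delta\ell m^2)$. Its middle term goes into $\Pi_i$. This proves \eqref{Pi}.

If $a=a_\pm$, each term of $\Pi_0$ contains a factor $a(v)$, $\psi_0(v)$ or $\psi_0'(v_r)$. So $|\Pi_0|$ is bounded by an integral of the functions $\eta L\rho_r^21_{|v_r|\ge1/2}$ against a measure of mass $O(\ell)$ in $r$. Let $g=U-U_{1/32}$. Considering the cases $|v|\le\frac14$ and $|v|>\frac14$ in Lemma \ref{lem:plane}(iii), we find
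\[
|\Im(\bar UU_x)|\le\tfrac14|U|^2+C(|g|^2+b).
\]
Thus $|v_r|\ge\frac12$ implies $\rho_r\lesssim\varphi_r*(|g|^2+b)$, and hence $L\rho_r^2\lesssim\delta\varphi_r*|g|^2+L(\varphi_r*b)^2$. This gives \eqref{Piann}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:boot}}

The bounds \eqref{B5} were improved in Lemma \ref{lem:conseq}. We take the others in turn.

\smallskip
\emph{The mass.} As $t\to\pm\infty$, $Y(t)-a(D_x)u(t)\to0$ in $L^2$. Integrating the first law gives
\begin{equation}\label{mass}
\sup_t\|Y(t)\|_{L^2}\lesssim(c_0+\eps^c)m .
\end{equation}
Taking $a=\chi$ and $t\to+\infty$, we get the same bound for $\|S_1u(T)\|_{L^2}$. Since $T\le T_0$ is arbitrary, this improves \eqref{B1}.

\smallskip
\emph{The diagonal estimates.} Take $a=\chi$, and consider
\[
I(t)=\iint_{x>y}\big(j(x)n^z(y)-n(x)j^z(y)\big)\,dx\,dy .
\]
Differentiate using Lemma \ref{lem:laws}. After an integration by parts, the linear fluxes contribute $2\int|\p_x(Y\bar Y^z)|^2dx$. By \eqref{mass} we obtain
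\begin{equation}\label{morawetz}
2\|\p_x(Y\bar Y^z)\|_2^2+\iint(\Pi_1n^z-\Pi_0j^z)+\iint(\Pi_1^zn-\Pi_0^zj)\le C(c_0+\eps^c)m^4 .
\end{equation}

By \eqref{L8}, the functions $n$, $j$ and $\rho_r$ are $O(m^2)$ in $L^4$. So the error in \eqref{Pi} contributes $O(\delta\ell m^4)$. By Lemma \ref{lem:plane}(iii) and \eqref{negligible}, $n=\rho a(v)^2$ and $j=\rho va(v)^2$ up to errors of size $O(m^2)$ in $L^2$. These contribute $O(\delta m^4)$. What remains of $\Pi_1n^z-\Pi_0j^z$ is
\[
\eta G(\rho)\rho^za(v^z)^2\big(a(v)^2+(v-v^z)\psi_0(v)\big).
\]
By Lemma \ref{lem:plane}(i), the part containing $v-v^z$ is $O(L\rho^{3/2}(\rho^z)^{1/2}B(\cdot,\cdot+z))$, and its integral is $O(\delta m^4)$. The other part is
\begin{equation}\label{positive}
\eta G(\rho)\rho^za(v)^2a(v^z)^2\ge0 .
\end{equation}
The second integral in \eqref{morawetz} is treated in the same way. So both $\|\p_x(Y\bar Y^z)\|_2^2$ and the integral of \eqref{positive} are $O((c_0+\eps^c)m^4)$. The boundary values of $I$ are quartic in $Y$, so $c_0$ may in fact be replaced here by $c_0^4$. Since $Z=U_1-Y$ is negligible, this improves \eqref{B2}.

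For $p\ge3$, Lemma \ref{lem:plane}(iii) gives
\[
|U_1|^{p+3}\lesssim G(\rho)\rho\,a(v)^4+m^{p-1}\big(b^2+m^2|U_1-\chi(D_x)U|^2\big).
\]
So the case $z=0$ also improves \eqref{B3}.

\smallskip
\emph{Local smoothing.} Now let $N\ge16$, $a=a_\pm$ and $g=U-U_{1/32}$. We have $\|\eta g^z\|_{L^\infty_xL^2_t}\lesssim m$. This follows from \eqref{B4} if $N\ge256$, and from $T\lesssim1$ otherwise. Let $\phi(x)$ be any translate of a fixed real Schwartz function which equals $1$ at the origin and has Fourier support in $[-\frac18,\frac18]$. Then
\[
\pm\int\phi^2j\,dx=\pm\Im\int\overline{\phi Y}\,\p_x(\phi Y)\,dx\gtrsim\|\phi Y\|_{L^2_x}^2 .
\]
Test the mass law against a primitive of $\phi^2$. By \eqref{mass} and \eqref{Piann}, $\|\phi Y\|_2\lesssim(c_0+\eps^c)m$. Bernstein's inequality and \eqref{negligible} now improve the first part of \eqref{B4}.

\smallskip
\emph{The transversal estimate.} In view of \eqref{fast}, it remains to show that
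\begin{equation}\label{last}
\|u_1^zU_\lambda\|_2\lesssim(c_0+\eps^c)\ell\,mm_\lambda\qquad(N^{-1}\le\lambda\le\tfrac1{16}).
\end{equation}
The Fourier support of $u_1^z\bar U_\lambda$ avoids a fixed neighborhood of the origin. If $\lambda\ge2^{-50}$, \eqref{last} therefore follows from \eqref{grad} and the improved forms of \eqref{B2} and \eqref{B5}.

For smaller $\lambda$, let $\tilde Y,\tilde n,\tilde j,\tilde\Pi_0$ be translates of the objects constructed above at frequency $\lambda$ with the symbol $\chi$. Keep $a=a_\pm$ for $Y$. The time derivative of $\iint_{x>y}n(x)\tilde n(y)\,dx\,dy$ is
\[
\int\big(2(j\tilde n-n\tilde j)+\Pi_0\tilde n-n\tilde\Pi_0\big)\,dx,
\]
up to an error whose time integral is $O(\eps^cm^2m_\lambda^2)$. The product $Y\overline{\tilde Y}$ has spatial frequencies $\pm\xi\ge\frac14$. Hence $\pm\int(j\tilde n-n\tilde j)\,dx\gtrsim\|Y\tilde Y\|_{L^2_x}^2$.

A function $\tilde Z$ which is negligible at frequency $\lambda$ is $O(\varphi_{\lambda^2,\lambda}*Z_0)$, with $\|Z_0\|_2\lesssim\eps^cm_\lambda/\lambda$. By \eqref{box} it satisfies $\|\tilde Zg^z\|_2\lesssim\eps^cmm_\lambda$. A function $Z$ which is negligible at frequency $1$ satisfies $\|Z\tilde Y\|_2\lesssim\eps^cmm_\lambda$, since $\|\tilde Y\|_\infty\lesssim m_\lambda$.

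In particular $\|\tilde Yg^z\|_2\lesssim\ell mm_\lambda$ by \eqref{B4}, and \eqref{Piann} gives $\|\Pi_0\tilde n\|_1\lesssim\delta\ell^3m^2m_\lambda^2$. By \eqref{Pi} at frequency $\lambda$, $|\tilde\Pi_0|$ is at most $C\eps^c\lambda$ times an average of translates of $|U_{16C_0\lambda}|^2$. Also $Y$ is an average of translates of $g$ plus a negligible function. So \eqref{B4} gives $\|n\tilde\Pi_0\|_1\lesssim\eps^c\ell^2m^2m_\lambda^2$. With \eqref{mass} we conclude that
\[
\|Y\tilde Y\|_2\lesssim(c_0+\eps^c)\ell\,mm_\lambda .
\]
Summing over the two signs and removing the negligible terms gives \eqref{last}. This proves Proposition \ref{prop:boot}, and with it Theorem \ref{thm:bound}. \qed

\begin{remark}\label{rem:focusing}
The sign of $\omega$ was used only for the term \eqref{positive}. Interpolating between $L^2$ and $L^8$, we see that the integrals of this term and of $\eta|U_1|^{p+3}$ are both at most
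\[
CN^{(5-p)/3}m^{p+3}\le C\eps^{p-1}N^{(p-1)\sigma-(5-p)/6}m^4 .
\]
This is $O(\eps^cm^4)$ when $\sigma\le-s_c/3$. So Theorem \ref{thm:bound} also holds for $\omega=-1$ if $\max(s_*,s_c/3)<s<0$. The maximum equals $s_*$ when $p\le(11+\sqrt{73})/8$.
\end{remark}

\end{document}
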